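\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[The Toda system on the sphere]{The Toda system on the sphere:\\ existence for all non-critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on any Riemannian two-sphere of unit area the $SU(3)$ Toda system
$$
-\Delta u_i=\sum_{j=1}^2a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int h_je^{u_j}dV_g}-1\Big),\qquad i=1,2,
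$$
has a solution for all smooth positive $h_1,h_2$ and all positive $\rho_1,\rho_2\notin4\pi\N$. This was known in positive genus; on the sphere the Leray--Schauder degree vanishes once a parameter exceeds $16\pi$. The proof applies Smith theory to the low sublevels of the energy. It also solves the $SU(N+1)$ system for all large non-critical parameters when $N+1$ is a prime power, and the $SU(3)$ system on the projective plane outside an explicit thin family of parameter squares. Weak singular sources are allowed in the $SU(3)$ results, and examples show that arbitrary ones are not.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed surface of area one, and let $A=(a_{ij})$ be the Cartan matrix of $SU(N+1)$: thus $a_{ii}=2$, $a_{ij}=-1$ for $|i-j|=1$, and the other entries vanish. We study the \emph{Toda system}
\begin{equation}\label{toda}
-\Delta u_i=\sum_{j=1}^Na_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}dV_g}-1\Big)-4\pi\sum_{l}\alpha_{i,l}(\delta_{p_l}-1),\qquad i=1,\dots,N.
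\end{equation}
The $h_i$ are smooth and positive, $\rho_i>0$, and the $p_l$ are finitely many distinct points with weights $\alpha_{i,l}\ge0$. The system is called \emph{regular} when all these weights vanish. It governs holomorphic curves in projective space and vortices in non-abelian Chern--Simons theory, see \cite{JW,Ya}. For $k\in\N_0^N$, where $\N_0=\N\cup\{0\}$, we write
$$
Q_k=\prod_{i=1}^N\big(4\pi k_i,4\pi(k_i+1)\big).
$$

Take $N=2$. Battaglia, Jevnikar, Malchiodi and Ruiz \cite{BJMR} solved \eqref{toda} on every surface other than $\Sp$ and $\RP$, for all $\rho$ outside a closed union of lines $\Lambda$ on which compactness may fail. For the regular system the complement of $\Lambda$ is the union of the squares $Q_k$. Their proof retracts $\Sigma$ onto two disjoint closed curves, which is impossible on the two excluded surfaces.

On the sphere, the regular system was solved variationally for $k=0$ by Jost and Wang \cite{JW}, for $\min k_i=0$ by Malchiodi and Ndiaye \cite{MN}, for $k=(1,1)$ by Malchiodi and Ruiz \cite{MR}, and for $\min k_i=1$ by Jevnikar, Kallel and Malchiodi \cite{JKM}. Very recently Lee, Li, Wei, Yang and Zhang \cite{LLWYZ} showed that the Leray--Schauder degree in $Q_k$ is the coefficient of $x^k$ in
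$$
(1-x_1)^{\chi(\Sigma)-1}(1-x_2)^{\chi(\Sigma)-1}(1-x_1x_2)^{\chi(\Sigma)};
$$
see \cite{LLWYZ2,HWZ} for singular sources and for surfaces with boundary. On $\Sp$ the degree is non-zero for $k\in\{2,3\}^2$ and zero whenever $\max k_i\ge4$. To our knowledge, all the squares with $\min k_i\ge2$ and $\max k_i\ge4$ have remained open. Our main theorem settles them.

\begin{thm}\label{t:main}
Let $\Sigma$ be homeomorphic to $\Sp$ and let $N=2$. The regular system \eqref{toda} has a solution whenever $\rho_1,\rho_2\notin4\pi\N$.
\end{thm}

No symmetry is required of $g,h_1,h_2$. Together with \cite{BJMR}, this gives existence on every closed orientable surface, as Djadli's theorem \cite{Dj} does for the scalar mean field equation.

The method works in any rank. For an integer $q\ge2$, define integers $c_q(k)$ by
\begin{equation}\label{cq}
\sum_{k\in\N_0^N}c_q(k)x^k=P(x)^2\prod_{i=1}^N\frac{1-x_i}{1-x_i^q},\qquad P(x)=\prod_{1\le i<j\le N}(1-x_ix_{i+1}\cdots x_j).
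\end{equation}

\begin{thm}\label{t:rank}
Let $\Sigma$ be homeomorphic to $\Sp$, let $N\ge1$ and $\rho\in Q_k$. The regular system \eqref{toda} has a solution in each of the following cases:
\begin{enumerate}
\item[(i)] $c_q(k)\ne0$ for some prime power $q\ge\max\{N,2\}$;
\item[(ii)] $N+1$ is a prime power and $k_i\ge2i(N+1-i)-N-1$ for every $i$.
\end{enumerate}
\end{thm}

On the projective plane we reach all the squares except some lying along the rays $k_2=2k_1$ and $k_1=2k_2$.

\begin{thm}\label{t:rp}
Let $\Sigma$ be homeomorphic to $\RP$, let $N=2$ and $\rho\in Q_k$. Suppose that $\{k_1,k_2\}$ is not of the form $\{2j,4j-1\}$ or $\{2j+1,4j+2\}$ with $j\ge1$. Then the regular system \eqref{toda} has a solution.
\end{thm}

For $k_1+k_2$ odd, the proof of Theorem \ref{t:rp} uses the degree formula of the recent preprint \cite{HWZ}. Nothing else in the paper depends on it.

One may ask whether the topological assumption of \cite{BJMR} can be dropped for the singular system as well. This is so for weak sources, but not in general.

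\begin{thm}\label{t:sing}
Let $N=2$ and $\overline\alpha=\max\alpha_{i,l}$.
\begin{enumerate}
\item[(i)] Theorems \ref{t:main} and \ref{t:rp} hold with any number of singular points, provided that $\rho\in Q_k\setminus\Lambda$ and $\rho_i>4\pi k_i(1+\overline\alpha)$ for $i=1,2$.
\item[(ii)] Both on $\Sp$ and on $\RP$ there are data with $\alpha_{i,l}\in\{0,1\}$ and $\rho\notin\Lambda$ for which \eqref{toda} has no solution.
\end{enumerate}
\end{thm}

Part (ii) is a short consequence of the classification in \cite{LWY}; non-existence results on the singular sphere were already obtained in \cite{BM}. We leave open the exceptional squares in Theorem \ref{t:rp} and, for $N\ge3$, the boxes not covered by Theorem \ref{t:rank}.

\medskip

Let us describe the proof. If there is no solution, then the low sublevels of the energy are contractible. Their homotopy type does not depend on $g$ and $h_i$, so we may examine it for the round metric and $h_i\equiv1$, where the rotations act. Compactness of solutions makes the problem finite-dimensional enough for Smith theory to apply. Hence, for a power $q$ of a prime $p$, the $\Z_q$-invariant part of a low sublevel would have the mod $p$ homology of a point.

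In the invariant class, a component can concentrate only at the poles or at $q$ points at once. We record this by placing $k_i$ particles of colour $i$ on a line, at the quantiles in latitude of the $i$-th density. If the energy is very negative, then either $q$ particles of one colour are close together, or a group of particles of a suitable type escapes towards a pole. For $N=2$ every group is suitable except a pair of different colours; this reflects the interaction found in \cite{MR}.

These alternatives are the vertices of a finite simplicial complex. Conversely, each point of the complex is realized by a test function whose components concentrate on different meridians, which take the place of the two curves of \cite{BJMR}. The Euler characteristic of the complex is $1-c_q(k)$. For $N=2$ and $k_1,k_2\ge1$ it turns out that $c_3(k)\in\{-1,2\}$, and we reach a contradiction.

\medskip

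Section \ref{s:prel} contains the variational setting and a dual form of the energy. The complex and the test functions are introduced in Section \ref{s:test}, and the map in the opposite direction in Section \ref{s:proj}. Section \ref{s:smith} contains the Smith argument and the proofs of Theorems \ref{t:main} and \ref{t:rank}. Theorems \ref{t:rp} and \ref{t:sing} are proved in Section \ref{s:rp}. The appendix gives a homological comparison needed only for $N\ge3$.

\section{Notation and preliminaries}\label{s:prel}

Vectors in $\R^N$ are ordered componentwise, and $|\sigma|=\sum_i\sigma_i$ for $\sigma\ge0$. The symbol $[x^k]$ extracts the coefficient of $x^k$ from a power series. A space is \emph{acyclic} over a field if it has the singular homology of a point; in particular it is non-empty. The fixed set of a group $G$ in $X$ is $X^G$. The constant $C$ may change from line to line.

From now on $\Sigma$ is $\Sp$ or $\RP$. Using Green's functions we remove the Dirac masses from \eqref{toda}, at the cost of replacing $h_i$ by a bounded function $\widetilde h_i$, positive away from the $p_l$ and comparable to $\mathrm{dist}(\cdot,p_l)^{2\alpha_{i,l}}$ near $p_l$. By uniformization, $g=e^\varphi g_0$ with $g_0$ round of area one. If $\Delta_{g_0}\psi=e^\varphi-1$, then the functions $u_i-(A\rho)_i\psi$ solve a system of the same form for $g_0$, with $\widetilde h_i$ multiplied by a smooth positive function. So we assume $g=g_0$. We also normalize $\int\log\widetilde h_i\,dV=0$.

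Let $H$ be the space of those $u\in H^1(\Sigma)^N$ whose components have mean zero. With $(a^{ij})=A^{-1}$, set
$$
\|u\|^2=\sum_{i,j}a^{ij}\int_\Sigma\nabla u_i\cdot\nabla u_j\,dV,\qquad
\Theta(u)=\sum_i\rho_i\log\int_\Sigma\widetilde h_ie^{u_i}dV,\qquad
J_\mu=\tfrac12\|\cdot\|^2-\mu\Theta .
$$
The critical points of $J_\mu$ are the solutions with parameter $\mu\rho$. We write $I_\mu$ instead of $J_\mu$ when all $\widetilde h_i\equiv1$. By the Jensen and Moser--Trudinger inequalities, $\Theta$ is non-negative, convex, smooth and bounded on bounded sets, and $\nabla\Theta$ maps bounded sets to precompact sets.

In the regular case, let $\Lambda$ be the set where some $\rho_i$ belongs to $4\pi\N$. For $N=2$ with sources, $\Lambda$ is the set of \cite{BJMR}, whose construction is recalled in Section \ref{s:rp}. We use the following a priori estimate. It is due to \cite{JLW,LWZ,BMa,LWYZ} for $N=2$ (see also \cite[Section 2]{BJMR}) and to \cite{LYZ} in higher rank.

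\begin{thm}\label{t:comp}
Suppose that the system is regular or that $N=2$. As $\rho$ ranges over a compact subset of $(0,\infty)^N\setminus\Lambda$, the solutions stay bounded in $H$.
\end{thm}

The next lemma is a variant of Lucia's deformation lemma \cite{Lu}. It uses only the properties of $\Theta$ listed above. It therefore applies also on a subspace $H^G$, since the critical points of an invariant functional on $H^G$ are critical in $H$.

\begin{lem}\label{l:flow}
Let $0<\mu_0<1$, and suppose that the set $Z$ of critical points of the functionals $J_\mu$, $\mu\in[\mu_0,1]$, lies in an open ball $B$ centred at $0$. Let $G$ be a finite group of linear isometries of $H$ preserving $\Theta$.
\begin{enumerate}
\item[(i)] If $J_1>-L$ on $B$, $L'\ge L$ and $\mu\in(\mu_0,1]$, then the inclusion $\{J_\mu<-L'\}\subset\{J_1<-L\}$ is a $G$-homotopy equivalence.
\item[(ii)] If $Z=\emptyset$, then every sublevel $\{J_1<c\}$ is contractible.
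\item[(iii)] Let $b>\sup_BJ_{\mu_0}$, $c\in\R$ and $O=\{J_{\mu_0}<b\}\cup\{J_1<c\}$. Then $O\cap\{J_1\ge c\}$ is bounded. Moreover, $H$ can be deformed equivariantly into $O$ by a deformation which keeps $O$ in $O$ and does not increase $J_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mu J_{\mu_0}-\mu_0J_\mu=\frac{\mu-\mu_0}2\|\cdot\|^2$, for $\mu>\mu_0$ every set of the form $\{J_{\mu_0}\le b\}\cap\{J_\mu\ge c\}$ is bounded. Also, $Z$ is compact.

For $u\notin Z$, the segment $\{\nabla J_\mu(u):\mu\in[\mu_0,1]\}$ has distance $\delta(u)>0$ from the origin. The unit vector pointing to its nearest point has scalar product at least $\delta(u)$ with every point of the segment. By a partition of unity and averaging over $G$, we get a locally Lipschitz equivariant field $V$ on $H\setminus Z$ with
$$
\|V\|\le1,\qquad\langle\nabla J_\mu,V\rangle\ge\delta/2\quad\text{for all }\mu\in[\mu_0,1].
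$$
Multiply $V$ by a radial cut-off which vanishes near $Z$ and equals $1$ outside $B$, and consider the flow of $-V$. When $Z=\emptyset$ we may use no cut-off and take $B=\emptyset$. Every $J_\mu$ is non-increasing along the flow.

We claim that, for $\mu>\mu_0$, $J_\mu\to-\infty$ along any forward orbit which avoids $B$. Otherwise the orbit is bounded and $\delta\to0$ along a sequence of its points. By compactness of $\nabla\Theta$, a subsequence converges to a point of $Z\setminus B$, which is absurd.

Each of (i)--(iii) now concerns two open, $G$-invariant, forward invariant sets $U\subset U'$ such that every orbit starting in $U'$ enters $U$. A partition of unity gives a continuous $G$-invariant time on $U'$ at which the orbit lies in $U$. Flowing up to this time proves the lemma.
\end{proof}

For $\rho\in Q_k$ and $L$ large we set
$$
Y=\{u\in H:\ I_1(u)<-L\}.
$$
By Theorem \ref{t:comp} and Lemma \ref{l:flow}(i), the homotopy type of $Y$ does not change if we increase $L$, or replace $\rho$ by $\mu\rho\in Q_k$ with $\mu<1$.

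\begin{pro}\label{p:exist}
Suppose that the system is regular or that $N=2$. Let $\rho\in Q_k\setminus\Lambda$ satisfy $\rho_i>4\pi k_i(1+\overline\alpha)$ for all $i$, where $\overline\alpha=0$ in the regular case. If \eqref{toda} has no solution, then $Y$ is contractible.
\end{pro}

\begin{proof}
By Theorem \ref{t:comp}, $J_\mu$ has no critical points for $\mu$ close to $1$. So all sublevels of $J_1$ are contractible. Choose $r>1+\overline\alpha$ with $\rho/r\in Q_k$. Then $\widetilde h_i^{-1/(r-1)}$ is integrable, and H\"older's inequality gives $\log\int\widetilde h_ie^{rv_i}\ge r\log\int e^{v_i}-C$. Hence
$$
I_1\le J_1+C,\qquad J_1(rv)\le r^2I_{1/r}(v)+C .
$$
For large $L'$, the map $v\mapsto rv$ therefore sends $\{I_{1/r}<-L'\}$ into the contractible set $\{J_1<-L-C\}\subset Y$.

As a map into $Y$ it is homotopic to the inclusion, because Jensen's inequality gives $I_1(r'v)\le r'^2I_{1/r'}(v)\le r'^2I_{1/r}(v)$ for $1\le r'\le r$. The inclusion is a homotopy equivalence by Lemma \ref{l:flow}(i), and the claim follows.
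\end{proof}

Let now $\Sigma=\Sp$ and $m_i=\rho_i/4\pi$. It is convenient to pass from functions to densities through the classical duality with the logarithmic Hardy--Littlewood--Sobolev functional, see \cite{SW}. For non-negative $f_1,\dots,f_N\in L^2(\Sp)$ put
$$
F(f)=\sum_i\int f_i\log f_i\,dV+\sum_{i,j}a_{ij}\iint\log|y-y'|\,f_i(y)f_j(y')\,dV\,dV,
$$
where $|y-y'|$ is the chordal distance on the unit sphere. Let $\D\subset L^2(\Sp)^N$ be the convex set defined by $f_i>0$ a.e.\ and $\int f_i\,dV=m_i$.

\begin{lem}\label{l:dual}
There is a constant $c_0$ with the following property. Let $\D_L=\{f\in\D:4\pi F(f)+c_0<-L\}$. Then there are continuous $O(3)$-equivariant maps $\D_L\to Y\to\D_L$ whose composition is equivariantly homotopic to the identity.
\end{lem}

\begin{proof}
The function
$$
\mathcal L(u,f)=\tfrac12\|u\|^2+4\pi\sum_i\int f_i\big(\log(f_i/m_i)-u_i\big)dV
$$
on $H\times\D$ is convex in each variable. Its minimum in $f$ equals $I_1(u)$ and is attained at $f^u_i=m_ie^{u_i}/\int e^{u_i}$. Its minimum in $u$ is attained at the solution $u^f$ of $-\Delta u_i=4\pi\sum_ja_{ij}(f_j-m_j)$. This minimum equals $4\pi F(f)+c_0$, since the Green function is $-\frac1{2\pi}\log|y-y'|$ plus a constant.

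So $f\mapsto u^f$ maps $\D_L$ to $Y$, and $u\mapsto f^u$ maps $Y$ to $\D_L$. On the segment from $f$ to $f^{u^f}$ we have $4\pi F+c_0\le\mathcal L(u^f,\cdot)<-L$, which gives the homotopy.
\end{proof}

We identify the sphere minus its poles with the cylinder $\R\times\R/2\pi\Z$ by $y=(e^{\sqrt{-1}\,\theta}/\cosh t,\tanh t)$. Let $d$ be the flat distance and $dy=dt\,d\theta$, so that $dV=\omega\,dy$ with $\omega=(4\pi\cosh^2t)^{-1}$. Put $\phi_i=f_i\omega$ and
$$
\sigma_i(s)=\int_{\{t<s\}}\phi_i\,dy\quad(s<0),\qquad\sigma_i(s)=\int_{\{t>s\}}\phi_i\,dy\quad(s>0).
$$
Finally, define
$$
E(\sigma)=\sum_i\sigma_i-\frac12\sum_{i,j}a_{ij}\sigma_i\sigma_j,\qquad
W(\phi,\psi)=\iint\log^+\!\frac1{d(y,y')}\,\phi(y)\psi(y')\,dy\,dy' .
$$

\begin{lem}\label{l:cyl}
Up to an error bounded in terms of the masses of the $f_i$,
\begin{equation}\label{cyl}
F(f)=\sum_i\Big(\int\phi_i\log\phi_i\,dy-2W(\phi_i,\phi_i)\Big)+2\int_\R E(\sigma(s))\,ds+\sum_{|i-j|=1}W(\phi_i,\phi_j).
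\end{equation}
\end{lem}

\begin{proof}
We have $-\log\omega=2|t|+O(1)$. From $|y-y'|^2=2\,\frac{\cosh(t-t')-\cos(\theta-\theta')}{\cosh t\cosh t'}$ we get
$$
\log|y-y'|=-\tfrac12\big(|t|+|t'|-|t-t'|\big)-\log^+\!\frac1{d(y,y')}+O(1).
$$
The quantity $\frac12(|t|+|t'|-|t-t'|)$ is the length of the common part of the segments from $0$ to $t$ and from $0$ to $t'$. Its integral against $\phi_i(y)\phi_j(y')$ is thus $\int\sigma_i\sigma_j\,ds$. Likewise $\int|t|\phi_i\,dy=\int\sigma_i\,ds$. Substituting in $F$ gives \eqref{cyl}.
\end{proof}

\section{The model complex and test functions}\label{s:test}

In this section and the next, $\Sigma=\Sp$, $\rho\in Q_k$, and $q\ge\max\{N,2\}$ is an integer. The group $G=\Z_q$ acts by rotations in $\theta$.

The \emph{positive roots} are the vectors $e_i+\dots+e_j\in\N_0^N$ with $i\le j$; those with $i=j$ are \emph{simple}. Let $\G$ be the set of sums of distinct non-simple positive roots, the empty sum included. It contains the exponents of $P$. Put
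$$
D(x)=P(x)\prod_i(1-x_i),
$$
and let $\W\subset\N_0^N$ be the set of exponents of $D$.

Define $\nu(\sigma)\in\R^{N+1}$ by $\nu_j=N+1-j-\sigma_j+\sigma_{j-1}$, where $\sigma_0=\sigma_{N+1}=0$. With $x_i=z_{i+1}/z_i$ we have
\begin{equation}\label{vand}
z^{\nu(0)}x^\beta=z^{\nu(\beta)},\qquad z^{\nu(0)}D(x)=\prod_{i<j}(z_i-z_j),\qquad2E(\sigma)=\sum_j\big(\nu_j(0)^2-\nu_j(\sigma)^2\big).
\end{equation}
By the Vandermonde expansion, $\beta\in\W$ exactly when $\nu(\beta)$ is a permutation of $\nu(0)=(N,\dots,1,0)$. In particular $E=0$ on $\W$. We shall also use the identity
\begin{equation}\label{scale}
E(a\sigma)=a^2E(\sigma)+a(1-a)|\sigma|\qquad(\sigma\ge0,\ a>0).
\end{equation}
Consider the following subsets of $\N_0^N$:
$$
\B_0=(\W+q\N_0^N)\setminus\{0\},\qquad\B_1=\{\beta\ne0:E(\beta)\le0\},\qquad\B_2=\Big\{\beta:\min_{\beta+[0,1]^N}E<0\Big\}.
$$

\begin{lem}\label{l:sets}
We have $\B_0\subset\B_1\subset\B_2$ and $\B_2\cap\G=\emptyset$. If $N\le2$, then $\B_1=\B_2$.
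\end{lem}

\begin{proof}
If $\beta\in\B_0$, then $\nu(\beta)=\nu'+q\zeta$, where $\nu'$ is a permutation of $\nu(0)$ and $\zeta\in\Z^{N+1}$ has sum zero. Hence
$$
-2E(\beta)=\sum_jq\zeta_j(q\zeta_j+2\nu_j'-N).
$$
Each term is non-negative because $|2\nu'_j-N|\le N\le q$. So $\B_0\subset\B_1$. The inclusion $\B_1\subset\B_2$ follows from \eqref{scale} with $a$ slightly larger than $1$.

The Newton polytope of $D$ is the convex hull of $\W$, so the concave function $E$ is non-negative on it. This polytope is also the sum of the segments $[0,\gamma]$ over the positive roots $\gamma$. It therefore contains $\beta+[0,1]^N$ for every $\beta\in\G$, and $\B_2\cap\G=\emptyset$.

For $N=2$, the only integer vector with sum $3$ and squared length less than $5$ is $(1,1,1)=\nu(1,1)$. Thus the complement of $\B_1$ is $\{(0,0),(1,1)\}=\G$, and $\B_1=\B_2$. For $N=1$ both sets equal $\N$.
\end{proof}

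We call \emph{particles} the pairs $(i,j)$ with $1\le i\le N$ and $1\le j\le k_i$. The index $i$ is the \emph{colour}.

\begin{df}\label{d:K}
Let $\B_0\subset\B\subset\B_2$. The simplicial complex $K(\B)$ has the following vertices $v$, each carrying a set $[v]$ of particles:
\begin{itemize}
\item \emph{left necks} $v^-_\beta$ for $\beta\in\B$, $\beta\le k$, with $[v^-_\beta]=\{(i,j):j\le\beta_i\}$;
\item \emph{right necks} $v^+_\beta$ for $\beta\in\B$, $\beta\le k$, with $[v^+_\beta]=\{(i,j):j>k_i-\beta_i\}$;
\item \emph{clusters} $v_{i,j}$ for $1\le j\le k_i-q+1$, with $[v_{i,j}]=\{(i,j),\dots,(i,j+q-1)\}$.
\end{itemize}
A family of vertices is a face when the corresponding sets obey three rules. Necks on the same side are nested. Necks on opposite sides are disjoint. Each cluster is either contained in or disjoint from each neck.

We write $K_1=K(\B_1)$ and $K_2=K(\B_2)$. The map $(i,j)\mapsto(i,k_i+1-j)$ induces an involution $\iota$ of $K(\B)$, which exchanges $v^-_\beta$ and $v^+_\beta$.
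\end{df}

\begin{pro}\label{p:euler}
We have $1-\chi(K_1)=c_q(k)$. The inclusion $K_1\subset K_2$ induces an isomorphism in rational homology.
\end{pro}

\begin{proof}
The second claim is trivial for $N\le2$, where $K_1=K_2$. For $N\ge3$ it is proved in the appendix.

The number $1-\chi(K_1)$ is the sum of $(-1)^{\text{number of vertices}}$ over all faces, the empty one included. Fix the necks of a face. They are given by two chains $0<\beta^1<\dots<\beta^r$ and $0<\gamma^1<\dots<\gamma^s$ in $\B_1$ with $\beta^r+\gamma^s\le k$, and they cut the particles into $r+s+1$ blocks. Any family of clusters, each lying inside a block, may be added. The signed sum over these families is $1$ if no block contains $q$ particles of one colour, and $0$ otherwise. Hence $1-\chi(K_1)=[x^k]\,S^2R$, where
$$
R(x)=\sum_\beta R_\beta x^\beta=\prod_i\frac{1-x_i^q}{1-x_i},\qquad
S(x)=\sum_{\text{chains}}(-1)^rR_{\beta^1}R_{\beta^2-\beta^1}\cdots R_{\beta^r-\beta^{r-1}}\,x^{\beta^r},
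$$
and the empty chain contributes $1$.

The series $S$ has constant term $1$, and its other exponents lie in $\B_1$. Removing the last element of a chain shows that $[x^\beta]\,SR=0$ for $\beta\in\B_1$. These three properties determine $S$ by induction on $|\beta|$. By Lemma \ref{l:sets} they also hold for $P/R=D/\prod_i(1-x_i^q)$. Thus
\begin{equation}\label{S}
S=P/R,
\end{equation}
and $S^2R=P^2/R$ is the series in \eqref{cq}.
\end{proof}

We turn to the test functions. Fix $a>1$ with $ak_i<m_i$ for all $i$, and put $\varepsilon=1/(4qN)$. Let $\lambda>0$, and let $\xi\in K_1$ have barycentric coordinates $(\xi_v)$. To each particle we assign a position and a depth,
$$
t_{i,j}=\lambda\sum_{\substack{v\text{ right neck}\\(i,j)\in[v]}}\xi_v-\lambda\sum_{\substack{v\text{ left neck}\\(i,j)\in[v]}}\xi_v,\qquad
\ell_{i,j}=\lambda\max_{\substack{v\text{ cluster}\\(i,j)\in[v]}}\xi_v,
$$
an empty maximum being $0$. Note that $t_{i,j}$ is non-decreasing in $j$. By Definition \ref{d:K}, all the particles of a cluster $v$ with $\xi_v>0$ have the same position.

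Let $\psi_{i,j}$ be the uniform density of total mass $a$ on the union of the $q$ discs of radius $\varepsilon e^{-\ell_{i,j}}$ centred at the points
$$
\Big(t_{i,j},\ \frac{2\pi}q\Big(\frac iN+l\Big)\Big),\qquad l=1,\dots,q,
$$
of the cylinder. We define a continuous map $\Phi_\lambda:K_1\to\D^G$ by
$$
\Phi_\lambda(\xi)_i=\frac1\omega\sum_{j=1}^{k_i}\psi_{i,j}+(m_i-ak_i).
$$

\begin{pro}\label{p:test}
$F(\Phi_\lambda(\xi))\to-\infty$ as $\lambda\to+\infty$, uniformly in $\xi\in K_1$.
\end{pro}

\begin{proof}
For a constant $c\ge0$ we have $(f+c)\log(f+c)\le f\log f+c(f+c)$, and $\int\log|y-y'|\,dV(y')$ does not depend on $y$. So the constants $m_i-ak_i$ raise $F$ by at most $C$, and it suffices to estimate \eqref{cyl} for $\phi_i=\sum_j\psi_{i,j}$. The last sum in \eqref{cyl} is bounded, because the supports of different colours stay a fixed distance apart.

Consider the middle term. Replacing each disc by a point mass at its centre changes $\sigma(s)$ only on a set of bounded measure. After this replacement, each neck $v=v^\pm_\beta$ produces an interval of length $\lambda\xi_v$ on which $\sigma=a\beta$, and $\sigma=0$ elsewhere. By \eqref{scale}, $E(a\beta)\le-(a-1)$ for $\beta\in\B_1$. Hence
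\begin{equation}\label{test1}
\int E(\sigma(s))\,ds\le C-(a-1)\lambda\sum_{v\text{ neck}}\xi_v .
\end{equation}

For the first term, convexity gives
$$
\int\phi_i\log\phi_i\le\sum_j\int\psi_{i,j}\log(k_i\psi_{i,j})\le2a\sum_j\ell_{i,j}+C.
$$
If $t_{i,j}=t_{i,j'}$, the $q$ pairs of concentric discs give $W(\psi_{i,j},\psi_{i,j'})\ge\frac{a^2}q\min\{\ell_{i,j},\ell_{i,j'}\}$. For the other pairs we use $W\ge0$. Let $n_i(t,s)$ be the number of indices $j$ with $t_{i,j}=t$ and $\ell_{i,j}>s$. Then
$$
\int\phi_i\log\phi_i-2W(\phi_i,\phi_i)\le C+2\sum_t\int_0^\infty\Big(a\,n_i(t,s)-\frac{a^2}q\,n_i(t,s)^2\Big)ds .
$$
A particle counted by $n_i(t,s)$ belongs to a cluster $v$ with $\lambda\xi_v>s$, and then the whole cluster is counted. So either $n_i(t,s)=0$, or $n_i(t,s)\ge q$ and the integrand is at most $-(a-1)$. Together with \eqref{test1}, this yields $F(\Phi_\lambda(\xi))\le C-2(a-1)\lambda\max_v\xi_v$.
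\end{proof}

\section{An improved inequality and the projection onto the complex}\label{s:proj}

Fix $\kappa<1$ such that $b_i=\kappa(k_i+1)-m_i\ge0$ for all $i$. For $f\in\D^G$, the function
$$
M_i(s)=\int_{\{t<s\}}\phi_i\,dy+\frac{b_i}2\,\big|(-1,1)\cap(-\infty,s)\big|
$$
is an increasing homeomorphism from $\R$ onto $(0,\kappa(k_i+1))$. We place the particle $(i,j)$ at the quantile
$$
\tau_{i,j}=M_i^{-1}(j\kappa),
$$
which depends continuously on $f$.

For a left neck $v$ of $K_2$, let $T_v$ be the interval of those $s<0$ for which $[v]=\{(i,j):\tau_{i,j}<s\}$. For a right neck, let $T_v$ be the interval of those $s>0$ for which $[v]=\{(i,j):\tau_{i,j}>s\}$. Define continuous weights by
$$
w_v(f)=(|T_v|-1)^+\quad\text{for a neck }v,\qquad w_v(f)=(1-\tau_{i,j+q-1}+\tau_{i,j})^+\quad\text{for }v=v_{i,j}.
$$
The vertices with $w_v(f)>0$ form a face of $K_2$. Indeed, the first two rules of Definition \ref{d:K} are immediate. The third holds because a cluster of diameter less than $1$ cannot straddle a gap of length greater than $1$.

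The following estimate takes the place of the improved Moser--Trudinger inequalities in \cite{MR,BJMR,JKM}.

\begin{lem}\label{l:lower}
There is a constant $C$ such that $F(f)\ge-C$ for every $f\in\D^G$ with $w_v(f)=0$ for all vertices $v$ of $K_2$.
\end{lem}

\begin{proof}
The last sum in \eqref{cyl} is non-negative, so we estimate the other two terms.

For $s<-1$, let $\beta_i$ be the number of particles of colour $i$ to the left of $s$. For $s>1$, count those to the right. The definition of the quantiles gives $\sigma(s)/\kappa\in\beta+[0,1]^N$. Since $|T_v|\le1$ for every neck, we have $\beta\notin\B_2$ except for a set of $s$ of bounded measure. If $\beta\notin\B_2$, then $E(\sigma/\kappa)\ge0$, so $E(\sigma)\ge(1-\kappa)|\sigma|$ by \eqref{scale}. With $\eta=2(1-\kappa)>0$ we obtain
\begin{equation}\label{low1}
2\int E(\sigma(s))\,ds\ge\eta\sum_i\int|t|\phi_i\,dy-C .
\end{equation}

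Next, the cluster weights vanish. Hence an open interval of length $1$ contains at most $q-1$ particles of colour $i$, and $M_i$ increases by at most $q\kappa$ on it. A disc $B_\varepsilon(y)$ has $q$ disjoint rotated copies inside a strip of width $1$. Since $\phi_i$ is $G$-invariant,
$$
\int_{B_\varepsilon(y)}\phi_i\le\kappa<1\qquad\text{for every }y .
$$
We now argue as Brezis and Merle \cite{BrM}. Let $U(y)=2\int\log^+(\varepsilon/d(y,y'))\,\phi_i(y')\,dy'$, so that $2W(\phi_i,\phi_i)\le\int U\phi_i+C$. Jensen's inequality for the measure $\kappa^{-1}\phi_i$ on $B_\varepsilon(y)$, whose mass is at most one, gives
$$
e^{U(y)}\le1+\frac1\kappa\int_{B_\varepsilon(y)}\Big(\frac\varepsilon{d(y,y')}\Big)^{2\kappa}\phi_i(y')\,dy' .
$$
As $2\kappa<2$, it follows that $\int e^{U-\eta|t|}dy\le C$. The inequality $\phi X\le\phi\log\phi+e^X$, with $X=U-\eta|t|$, then shows that
\begin{equation}\label{low2}
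\int\phi_i\log\phi_i\,dy-2W(\phi_i,\phi_i)\ge-\eta\int|t|\phi_i\,dy-C .
\end{equation}
Summing \eqref{low2} over $i$ and adding \eqref{low1} finishes the proof.
\end{proof}

We also write $\iota$ for the reflection $t\mapsto-t$ of the sphere.

\begin{pro}\label{p:dom}
For large $L$ there are continuous maps
$$
K_1\longrightarrow Y^G\longrightarrow K_2
$$
whose composition is homotopic to the inclusion. The maps and the homotopy commute with $\iota$.
\end{pro}

\begin{proof}
By Lemma \ref{l:dual} we may replace $Y^G$ with $\D_L^G$. For large $L$, Lemma \ref{l:lower} allows us to define $\Psi:\D^G_L\to K_2$ by
$$
\Psi(f)=\frac{\sum_vw_v(f)\,v}{\sum_vw_v(f)} .
$$
For large $\lambda$, the map $\Phi_\lambda$ takes values in $\D^G_L$ by Proposition \ref{p:test}.

Let $f=\Phi_\lambda(\xi)$. The densities $\psi_{i,1},\dots,\psi_{i,j}$ are supported in $\{t\le t_{i,j}+\varepsilon\}$, so $M_i(t_{i,j}+\varepsilon)\ge ja>j\kappa$. Counting from the right in the same way,
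$$
\kappa(k_i+1)-M_i(t_{i,j}-\varepsilon)\ge(k_i+1-j)a>(k_i+1-j)\kappa .
$$
Therefore $|\tau_{i,j}-t_{i,j}|<\varepsilon<1/4$. Consequently $w_v(f)>0$ for every vertex $v$ with $\lambda\xi_v\ge2$.

Let $n$ be the number of vertices of $K_1$, and take $\lambda\ge4n$. Let $\overline\xi\in K_1$ have coordinates proportional to $(\xi_v-\frac1{2n})^+$. Then $\xi$ and $\overline\xi$ lie in a common simplex of $K_2$, and so do $\overline\xi$ and $\Psi(\Phi_\lambda(\xi))$. Two linear homotopies join the inclusion to $\Psi\circ\Phi_\lambda$. Every step of the construction commutes with $\iota$.
\end{proof}

\section{Smith theory and existence on the sphere}\label{s:smith}

Smith's theorem says that the fixed set of a $p$-group acting on an $\F_p$-acyclic finite-dimensional complex is $\F_p$-acyclic, see \cite[Chapter III]{Br}. It fails in infinite dimensions, as the antipodal map of the Hilbert sphere shows. In our setting the a priori estimates restore it.

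\begin{pro}\label{p:smith}
In the setting of Lemma \ref{l:flow}, suppose that $G$ is a $p$-group and that $J_1>-L$ on $B$. If $\{J_1<-L\}$ is $\F_p$-acyclic, then so is $\{J_1<-L\}^G$.
\end{pro}

\begin{proof}
A non-trivial $p$-group has a central subgroup of order $p$. Passing to its fixed subspace and arguing by induction, we may assume that $G=\langle\vartheta\rangle$ has order $p$.

Write $Y_c=\{J_1<-L-c\}$, and let $\mathcal C=C_*(H,Y_0;\F_p)$ be the singular chain complex. Let $\Xi,\Xi'$ be the operators $1-\vartheta$ and $1+\vartheta+\dots+\vartheta^{p-1}$, in either order. Singular simplices not contained in $H^G$ are permuted freely by $G$. So we have Smith's exact sequences
$$
0\longrightarrow\Xi'\mathcal C\oplus C_*(H^G,Y_0^G;\F_p)\longrightarrow\mathcal C\stackrel{\Xi}{\longrightarrow}\Xi\,\mathcal C\longrightarrow0 .
$$
By assumption $H_*(\mathcal C)=0$. Hence
\begin{equation}\label{smith}
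H_{j+1}(\Xi\,\mathcal C)\cong H_j(\Xi'\mathcal C)\oplus H_j(H^G,Y_0^G;\F_p).
\end{equation}
It suffices to show that $H_j(\Xi\,\mathcal C)=0$ for all large $j$ and both choices of $\Xi$. Indeed, descending induction in \eqref{smith} then gives $H_*(H^G,Y_0^G;\F_p)=0$.

By Lemma \ref{l:flow}(i) and the five lemma, the inclusion $(H,Y_1)\subset(H,Y_0)$ induces isomorphisms on the groups $H_*(\Xi\,C_*)$. We shall factor it through a pair of finite relative dimension.

First deform $H$ into the set $O$ of Lemma \ref{l:flow}(iii), with $c=-L-3$. The set $\nabla\Theta(O\setminus Y_3)$ is precompact. So there is a finite-dimensional $G$-invariant subspace $H'$, with orthogonal projection $\mathrm{pr}$, such that $\|\nabla\Theta-\mathrm{pr}\,\nabla\Theta\|\le1$ on $O\setminus Y_3$.

Let $\zeta$ be a continuous function of $J_1$ with values in $[0,1]$, equal to $0$ on $Y_3$ and to $1$ outside $Y_2$. Move $u\in O$ along a segment to
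$$
u+\zeta(u)\big(\mathrm{pr}\,\nabla\Theta(u)-u\big).
$$
For $v$ on this segment, convexity of $\Theta$ gives
$$
J_1(v)-J_1(u)\le\tfrac12\|v-\nabla\Theta(u)\|^2-\tfrac12\|u-\nabla\Theta(u)\|^2\le\tfrac12 .
$$
Thus $Y_1$ remains in $Y_0$, and the endpoint lies in $X=H'\cup\{J_1\le-L-1\}$. Up to equivariant homotopy, our inclusion therefore factors through $(X,X\cap Y_0)$.

The space $X$ is covered by the relatively open sets $X\cap Y_0$ and $U=H'\cap\{J_1>-L-1\}$. Barycentric subdivision commutes with $\vartheta$, so excision holds for $\Xi\,C_*$, and we may replace $(X,X\cap Y_0)$ by $(U,U\cap Y_0)$. These are invariant open subsets of $H'$, and each has an equivariant triangulation of dimension at most $\dim H'$. Hence $H_j(\Xi\,C_*(U,U\cap Y_0))=0$ for $j>\dim H'+1$. The same then holds for $H_j(\Xi\,\mathcal C)$.
\end{proof}

\begin{pro}\label{p:noncontr}
Let $\Sigma=\Sp$ and $\rho\in Q_k$. If $c_q(k)\ne0$ for some prime power $q\ge\max\{N,2\}$, then $Y$ is not contractible.
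\end{pro}

\begin{proof}
Let $q$ be a power of the prime $p$, and suppose that $Y$ is contractible. By Proposition \ref{p:smith}, $Y^{\Z_q}$ is $\F_p$-acyclic. So it is non-empty and its reduced integral homology is $p$-divisible. The image of this homology in the finitely generated group $\widetilde H_*(K_2;\Z)$ is then finite.

By Proposition \ref{p:dom}, $K_2$ is non-empty and the inclusion $K_1\subset K_2$ induces zero in reduced rational homology. By Proposition \ref{p:euler} it induces an isomorphism. Hence $K_1$ is $\Q$-acyclic, and $c_q(k)=1-\chi(K_1)=0$.
\end{proof}

Let $\Pi(x)=P(x)^2\prod_i(1-x_i)=\sum_\beta\Pi_\beta x^\beta$. By \eqref{cq},
\begin{equation}\label{class}
c_q(k)=\sum_{\beta\le k,\ \beta\equiv k\ (\mathrm{mod}\ q)}\Pi_\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $N=2$ we have $\Pi=(1-x_1)(1-x_2)(1-x_1x_2)^2$, with coefficients
$$
(\Pi_\beta)_{0\le\beta_1,\beta_2\le3}=\begin{pmatrix}1&-1&0&0\\-1&-1&2&0\\0&2&-1&-1\\0&0&-1&1\end{pmatrix}.
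$$
If $k_1,k_2\ge1$, then \eqref{class} gives
$$
c_3(k)=\begin{cases}\phantom{-}2&\text{if }3\text{ divides }k_1+k_2,\\-1&\text{otherwise.}\end{cases}
$$
If $k_1k_2=0$, then $c_2(k)=(-1)^{k_1+k_2}$. By Proposition \ref{p:noncontr}, $Y$ is never contractible, and Proposition \ref{p:exist} provides a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}]
Part (i) follows from Propositions \ref{p:exist} and \ref{p:noncontr}.

For (ii), let $q=N+1$ be a power of the prime $p$. The degree of $\Pi$ in $x_i$ is $2i(q-i)-1$, which is less than $k_i+q$. So the restriction $\beta\le k$ in \eqref{class} can be dropped, and $c_q(k)$ is the sum of the coefficients of $\Pi$ over a full residue class modulo $q$. We show that all these class sums are congruent modulo $p$, and that one of them is $\pm1$. Then none vanishes, and (i) applies.

Let $\mathcal V(z)=\prod_{i<j\le q}(z_i-z_j)$. By \eqref{vand},
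\begin{equation}\label{T}
z^{2\nu(0)}\Pi(x)=z_1\cdots z_N\,T(z),\qquad T(z)=\frac{\mathcal V(z)^2}{\prod_{i=1}^N(z_i-z_{i+1})}.
\end{equation}
Set $z_q=1$. Then $T$ is a homogeneous polynomial of degree $N^2$ in $z_1-1,\dots,z_N-1$. In the group ring $\F_p[z_1,\dots,z_N]/(z_i^q-1)$ we have $(z_i-1)^{N+1}=0$. There $T$ is thus a scalar multiple of
$$
\prod_{i=1}^N(z_i-1)^N=\prod_{i=1}^N(1+z_i+\dots+z_i^{q-1}),
$$
which is the sum of all the group elements. The $x_i$ form another basis of this group, so all the class sums are congruent modulo $p$.

Now average \eqref{T} over all $q$-tuples of $q$-th roots of unity. On the left we get the class sum defined by $\nu(0)+\nu(\beta)\equiv0\pmod q$. On the right only tuples with distinct entries contribute, and for those $\mathcal V^2$ is the discriminant $\pm q^q$ of $z^q-1$. So the average equals
$$
\pm\sum_{w\in\mathfrak S_q}\ \prod_{i=1}^N\frac{z_{w(i)}}{z_{w(i)}-z_{w(i+1)}},
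$$
evaluated at the $q$ distinct roots of unity. This is a divided symmetrization in the sense of \cite{Po}, and the sum is identically $1$. Indeed, its product with $\mathcal V$ is an antisymmetric polynomial of the same degree as $\mathcal V$, so the sum is constant. As all $z_{i+1}/z_i\to0$, the term $w=\mathrm{id}$ tends to $1$ and the others tend to $0$.
\end{proof}

\section{The projective plane and singular sources}\label{s:rp}

Throughout this section $N=2$. Functions on $\RP$ are even functions on $\Sp$. On even functions, the functional $I_1$ of the sphere with parameter $2\rho$ is twice that of $\RP$ with parameter $\rho$. To prove that $Y$ is not contractible we may replace $\rho$ by $\mu\rho$, with $\mu<1$ close to $1$. So we may assume that $\rho_1,\rho_2$ avoid any given countable set.

\begin{pro}\label{p:even}
Let $\Sigma=\RP$ and $\rho\in Q_k$ with $k_1+k_2$ even. Then $Y$ is not contractible.
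\end{pro}

\begin{proof}
We may assume $2\rho\in Q_{k'}$, where $k_i'\in\{2k_i,2k_i+1\}$. Take $q=4$, and let $K=K_1=K_2$ be the complex associated with $k'$. The antipodal map is $\iota$ composed with the rotation by $\pi$. So the $\Z_4$-invariant functions on $\RP$ are the functions on $\Sp$ invariant under $\Z_4$ and $\iota$.

By Proposition \ref{p:dom}, the identity of the fixed set $K^\iota$ factors through $Y^{\Z_4}$ up to homotopy. If $Y$ were contractible, Proposition \ref{p:smith} would make $K^\iota$ acyclic over $\F_2$, and then $\chi(K^\iota)=1$.

An invariant face with $n$ orbits of vertices contributes an open cell of dimension $n-1$ to $K^\iota$. Such a face is determined by its left necks, its clusters in the left blocks, and a family of orbits of clusters in the central block. Counting as in Proposition \ref{p:euler} and using \eqref{S}, we find
$$
1-\chi(K^\iota)=[x^{k'}]\,S(x_1^2,x_2^2)R(x)=[x^{k'}]\,(1-x_1^2x_2^2)\prod_{i=1}^2\frac{1+x_i}{1+x_i^4}=[x^k]\frac{1-x_1x_2}{(1+x_1^2)(1+x_2^2)} .
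$$
This equals $\pm1$ when $k_1+k_2$ is even.
\end{proof}

For the other parity we use a non-cyclic group, together with a Poincar\'e--Hopf argument as in \cite{Ma}.

\begin{lem}\label{l:PH}
In the setting of Lemma \ref{l:flow}, suppose that $\{J_1<-L\}$ is acyclic over some field for large $L$. Then $\deg(\nabla J_1,B,0)=0$.
\end{lem}

\begin{proof}
Let $Y_0=\{J_1<-L\}$, and let $O$ be as in Lemma \ref{l:flow}(iii) with $c=-L$. Then $H_*(O,Y_0)\cong H_*(H,Y_0)=0$. Add to $J_1$ a small generic linear functional, multiplied by a cut-off supported in $B$ and equal to $1$ near $Z$. By the Sard--Smale theorem we obtain a Morse functional with finitely many critical points, and the degree is the sum of $(-1)^{\mathrm{index}}$ over them.

Choose a pseudo-gradient field for this functional which, outside $B$, is the field $V$ from the proof of Lemma \ref{l:flow}. Its descending flow preserves $O$. The set $O\setminus Y_0$ is bounded, and the Palais--Smale condition holds on bounded sets. So the Morse relations \cite{Ch} hold for the pair $(O,Y_0)$, and the sum equals $\chi(O,Y_0)=0$.
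\end{proof}

We need the following special case of a theorem of Hu, Wang and Zhang \cite[Theorem 1.1 and Corollary 1.3]{HWZ}. Consider the $SU(3)$ system with Neumann conditions on a surface homeomorphic to a disc. Suppose that there are exactly three singular points, all on the boundary and of order $-\frac12$ in both components. Then, for parameters $\rho'_1,\rho'_2$ outside a countable set, the Leray--Schauder degree is the sum of the coefficients of $X_1^{s_1}X_2^{s_2}$ with $2\pi s_i<\rho_i'$ in
\begin{equation}\label{hwz}
(1-X_1^2)(1-X_2^2)(1-X_1^2X_2^2)\left[\frac{(1-X_1^{1/2})(1-X_2^{1/2})(1-X_1^{1/2}X_2^{1/2})}{(1-X_1)(1-X_2)(1+X_1X_2)}\right]^3 .
\end{equation}

\begin{pro}\label{p:odd}
Let $\Sigma=\RP$ and $\rho\in Q_k$, where $k_1+k_2$ is odd and $k$ satisfies the assumption of Theorem \ref{t:rp}. Then $Y$ is not contractible.
\end{pro}

\begin{proof}
Let $G\cong\Z_2\times\Z_2$ act on $\RP$ by changing the signs of the coordinates. A fundamental domain is an octant of the sphere. In a stereographic coordinate, $z\mapsto z^2+z^{-2}$ maps the octant conformally onto a hemisphere and doubles its three angles. Let $p_1,p_2,p_3$ be the images of the corners.

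The measure $\prod_l|y-p_l|^{-1}dV$ pulls back to a smooth positive $G$-invariant area form on $\RP$, and $dV$ pulls back to a smooth one. We shift the unknowns by smooth functions as in Section \ref{s:prel}. The Neumann problem above, on the round hemisphere and with $\rho'=\rho/4$, then becomes the equation $\nabla J_1=0$ in $H^G$, for certain smooth positive $G$-invariant weights. By elliptic regularity, its degree is the same in $C^0$ and in $H^1$.

Suppose that $Y$ is contractible. Since $J_1-I_1$ is bounded, Lemma \ref{l:flow}(i) shows that the low sublevels of $J_1$ are contractible too. By Proposition \ref{p:smith} and Lemma \ref{l:PH}, applied in $H^G$, the degree vanishes.

On the other hand, putting $X_i=x_i^2$ and $z=x_1x_2$ in \eqref{hwz} shows that the degree is
$$
[x^k]\ \frac{1+x_1^2}{(1+x_1)^2}\cdot\frac{1+x_2^2}{(1+x_2)^2}\cdot\frac{(1-z^2)(1-z)^3}{(1+z^2)^2}.
$$
By symmetry we may take $k=(n,n+d)$ with $d\ge1$ odd. We have $\frac{1+x^2}{(1+x)^2}=\sum_j(-1)^ja_jx^j$, where $a_0=1$ and $a_j=2j$ for $j\ge1$. Moreover,
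$$
\sum_ja_ja_{j+d}z^j=2d\,\frac{1+z^2}{(1-z)^2}+\frac{4z(1+z)}{(1-z)^3}.
$$
Up to sign, the degree is therefore
$$
[z^n]\Big(2d(1-z)\frac{1-z^2}{1+z^2}+4z(1+z)\frac{1-z^2}{(1+z^2)^2}\Big)=
\begin{cases}2d,&n=0,\\4-2d,&n=1,\\4(-1)^j(d-n+1),&n=2j\ge2,\\4(-1)^j(n-d),&n=2j+1\ge3.\end{cases}
$$
For odd $d$ this vanishes only if $k=(2j,4j-1)$ or $k=(2j+1,4j+2)$ with $j\ge1$. These cases were excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rp} and of Theorem \ref{t:sing}(i)]
In all the cases concerned, $Y$ is not contractible. This was shown in the proof of Theorem \ref{t:main} for $\Sp$, and in Propositions \ref{p:even} and \ref{p:odd} for $\RP$. Now apply Proposition \ref{p:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sing}(ii)]
On the round sphere take $h_i\equiv1$, two antipodal singular points each with weights $(\alpha_1,\alpha_2)=(0,1)$, and $\rho=4\pi(\frac83,\frac{10}3)$. Then $A\rho=(8\pi,16\pi)$, so the constant term in both equations of \eqref{toda} is $-8\pi$.

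Use a stereographic coordinate with the singular points at $0$ and $\infty$, and write $g_0=e^\varphi|dz|^2$, so that $-\Delta\varphi=8\pi e^\varphi$. If $u$ were a solution, the functions $U_i=u_i+\varphi+\log(\rho_i/\int e^{u_i}dV)$ would satisfy
$$
-\Delta U_i=\sum_ja_{ij}e^{U_j}-4\pi\alpha_i\delta_0\quad\text{in }\R^2,\qquad\int_{\R^2}e^{U_i}=\rho_i .
$$
By Lin, Wei and Ye \cite{LWY}, every solution of this system with finite masses has $\int e^{U_1}=\int e^{U_2}=4\pi(2+\alpha_1+\alpha_2)$. This contradicts $\rho_1\ne\rho_2$.

On the round $\RP$ take $h_i\equiv1$, one singular point with weights $(0,1)$, and $\rho=4\pi(\frac43,\frac53)$. A solution would lift to a solution of the problem just considered.

It remains to check that $\rho\notin\Lambda$. If $\rho\in\Lambda$, then some $\rho_i/4\pi$ is an integer plus a sum of coordinates of points from a finite subset of the ellipse
$$
\sigma_1^2-\sigma_1\sigma_2+\sigma_2^2=(1+\alpha_1)\sigma_1+(1+\alpha_2)\sigma_2 .
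$$
For integer weights this subset is generated from six integer points, by repeatedly adding an integer to one coordinate and solving for the other \cite[Section 2]{BJMR}. All these coordinates are thus algebraic integers, whereas $\frac43,\frac53,\frac83,\frac{10}3$ are not.
\end{proof}

\section{Appendix: comparison of the complexes in higher rank}

We complete the proof of Proposition \ref{p:euler}. It is enough to show that $K(\B_0)\subset K(\B)$ induces an isomorphism in rational homology whenever $\B_0\subset\B\subset\B_2$.

For $\beta\in\N_0^N$, let $\Gamma_\beta$ be the full subcomplex of $K(\B_0)$ spanned by the left necks and the clusters which involve only particles $(i,j)$ with $j\le\beta_i$. It does not depend on $k\ge\beta$, and it increases with $\beta$.

\begin{lem}\label{l:cap}
If $\beta\notin\G$, then $\Gamma_\beta$ is $\Q$-acyclic.
\end{lem}

\begin{proof}
Let $\mathcal S=\Q[x_1,\dots,x_N]$, graded by weights in $\N_0^N$. We consider chain complexes $\mathcal X$ of free graded $\mathcal S$-modules in non-negative degrees, finite-dimensional in each weight, with $\mathcal X_0=\mathcal S$, and such that:
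\begin{enumerate}
\item[(a)] $H_*(\mathcal X)$ vanishes in every weight belonging to $\B_0$;
\item[(b)] $H_*((\mathcal X/\mathcal S)\otimes_{\mathcal S}\Q)$ vanishes in every weight not belonging to $\B_0$.
\end{enumerate}

\emph{Step 1: any two such complexes $\mathcal X,\mathcal X'$ are homotopy equivalent.} By (b), $\mathcal X/\mathcal S$ is homotopy equivalent to a minimal free complex whose generators have weights in $\B_0$. By (a), a weight-preserving chain map of any degree from this complex to $\mathcal X'$ is null-homotopic: the homotopy is built one generator at a time, by induction on the weight.

So the complex $\mathrm{Hom}_{\mathcal S}(\mathcal X/\mathcal S,\mathcal X')$ of weight-preserving maps has zero homology. Hence the identity of $\mathcal S$ extends to a chain map $\mathcal X\to\mathcal X'$, uniquely up to homotopy. The same holds with $\mathcal X,\mathcal X'$ exchanged, and with $\mathcal X=\mathcal X'$. The claim follows.

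\emph{Step 2: a simplicial example.} Let $\mathcal X$ be the direct sum over $\beta$ of the augmented rational chain complexes of the $\Gamma_\beta$. The degree of a face is its number of vertices, and $x_i$ acts through $\Gamma_\beta\subset\Gamma_{\beta+e_i}$. Then $\mathcal X$ is free, with one generator for each face. The weight of the generator is the least $\beta$ for which the face lies in $\Gamma_\beta$. For $\beta\in\B_0$ the complex $\Gamma_\beta$ is a cone with apex $v_\beta^-$, which gives (a).

To check (b), let $\beta\notin\B_0\cup\{0\}$. The part of weight $\beta$ of $\mathcal X\otimes_{\mathcal S}\Q$ is spanned by the faces of weight exactly $\beta$. Filter it by the number of necks. The associated graded complex splits according to the set of necks. Fix this set, and let $\gamma\in\B_0\cup\{0\}$ be its largest index, with $\gamma=0$ if the set is empty.

Since $\B_0\cup\{0\}$ is stable under adding $q\N_0^N$, there is an $i$ with $\beta_i-\gamma_i\notin\{0,q\}$. Every face in our summand must contain the cluster ending at the particle $(i,\beta_i)$. So either the summand is zero or $\beta_i-\gamma_i>q$. In the second case the cluster ending at $(i,\beta_i-1)$ can be freely added or removed, and the summand has zero homology. This proves (b).

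\emph{Step 3: a Lie algebra example.} Let $\mathfrak n$ be the Lie algebra of strictly upper triangular rational matrices of size $N+1$, graded by the positive roots. Then $\mathcal S$ is the enveloping algebra of $\mathfrak n/[\mathfrak n,\mathfrak n]$. Let $\mathcal X'=\mathcal S\otimes\bigwedge^*\mathfrak n$ be the Chevalley--Eilenberg complex computing $H_*(\mathfrak n;\mathcal S)$.

By Shapiro's lemma, $H_*(\mathcal X')\cong H_*([\mathfrak n,\mathfrak n];\Q)$, whose weights lie in $\G$. This gives (a) by Lemma \ref{l:sets}. By Kostant's theorem \cite{Ko}, the weights of $H_*(\mathcal X'\otimes_{\mathcal S}\Q)=H_*(\mathfrak n;\Q)$ are exactly the elements of $\W$. This gives (b).

By Step 1, $H_*(\mathcal X)\cong H_*(\mathcal X')$ vanishes in all weights outside $\G$, which proves the lemma.
\end{proof}

Now pass from $K(\B_0)$ to $K(\B)$ by adding the missing vertices one at a time: first the left necks in order of decreasing $|\beta|$, then the right necks in the same order. When $v_\beta^\pm$ is added, its link is the join of a copy of $\Gamma_\beta$ with another, possibly empty, complex. Since $\B_2\cap\G=\emptyset$, this link is $\Q$-acyclic by Lemma \ref{l:cap}. By the Mayer--Vietoris sequence, no step changes the rational homology. The proof of Proposition \ref{p:euler} is complete.

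\end{document}
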